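\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bT}{\mathbb{T}}

\title{One category, many topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend beyond subcanonical sites Caramello's theorem that a topos of sheaves is a presheaf topos exactly when the topology is rigid, and determine the Cauchy-complete categories on which this equivalence holds for all topologies. We then characterize the small categories on which every topology is rigid, a problem previously solved only up to slicing. Such categories are Cauchy-complete, which answers a question of Marqu\`es, while their slices can contain any poset. We deduce criteria for all the quotients of a geometric theory to be of presheaf type.
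\end{abstract}

\tableofcontents

\section{Introduction}

Caramello's syntactic characterizations of the theories of presheaf type all rest on one result about sites, Theorem 3.11 \cite{OC}: if $(\cC,J)$ is subcanonical and the representables are closed under retracts, then $\Sh(\cC,J)$ is a presheaf topos if and only if $J$ is rigid. The quotients of a theory of presheaf type, however, correspond to \emph{all} the topologies on a fixed category, and for these the equivalence can fail. One would therefore like to know how far subcanonicity can be dispensed with, and when every topology is rigid.

Irreducible sheaves on general sites are analysed in \cite{OCs}, and the logical meaning of rigidity is described in \cite{OCe} and \cite{Hu}. Categories on which every topology is rigid are called \emph{universally rigid}. They include the finite Cauchy-complete categories (C2.2.21 \cite{El}); the case of posets is treated in \cite{Li}, and that of directed categories in \cite{DLL}. The closest earlier result is due to Marqu\`es \cite{Ma}, who characterizes the categories all of whose \emph{slices} are universally rigid. He points out that this does not characterize universal rigidity itself, and leaves open whether a universally rigid category has to be Cauchy-complete.

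In the third section we first replace subcanonicity, in Caramello's theorem, by a weaker condition on countable towers (Theorem \ref{towers}), and find the exact class of Cauchy-complete categories for which no condition on the topology is needed (Theorem \ref{range}). We then prove our main result, Theorem \ref{main}: an arbitrary small category is universally rigid if and only if its arrows carry a certain kind of ordinal rank. It follows that such a category is Cauchy-complete (Corollary \ref{cauchy}). We also show that the class so described is much larger than that of \cite{Ma}. There the poset reflections of the slices are Artinian, whereas here a slice may contain any poset (Theorem \ref{slices}).

In the last section we translate these results into criteria on geometric theories. One may also ask when all the subtoposes of $[\cC\op,\Set]$ are presheaf toposes, rigid or not. We answer this completely for posets (Theorem \ref{prop}) and for the categories of Theorem \ref{range}, but not in general.

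Our method is to test rigidity against two kinds of topology, one attached to a tower and one to a sieve. The notion of rank is a modification of the `game of split epi' of \cite{Ma}.

We follow the terminology of \cite{El} and use the axiom of choice freely. Toposes are Grothendieck toposes, and $\cC$ always denotes a small category; essentially small categories are tacitly replaced by skeleta.

\section{Some facts about towers}

Given a site $(\cC,J)$, we write $l:\cC\to\Sh(\cC,J)$ for the sheafified Yoneda embedding. A sieve is $J$-covering if and only if $l$ sends it to an epimorphic family.

\begin{definition}
(i) An object $X$ of a topos is \emph{irreducible} if every epimorphic family with codomain $X$ contains a split epimorphism.

(ii) An object $d$ of $\cC$ is \emph{$J$-irreducible} if no proper (i.e.\ non-maximal) sieve on $d$ is $J$-covering.

(iii) $J$ is \emph{rigid} if every object is $J$-covered by the arrows into it from $J$-irreducible objects.
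\end{definition}

The arrows into $d$ which are not split epic form the largest proper sieve $N_d$ on $d$. Thus $d$ is $J$-irreducible if and only if $N_d\notin J(d)$.

We recall from C2.2.18--20 \cite{El} that if $J$ is rigid then $\Sh(\cC,J)$ is the topos of presheaves on the $J$-irreducible objects, and that a topos is a presheaf topos if and only if it has a separating set of irreducible objects. If $\mathrm{Hom}(X,-)$ preserves colimits then $X$ is irreducible. In a presheaf topos the converse holds, irreducible objects being retracts of representables.

\begin{definition}
An \emph{inverse system} $P$ in a category $\cA$ is a diagram of objects $p_i$, indexed by a directed poset $I$, with arrows $\pi_{ji}:p_j\to p_i$ for $j\geq i$. It is a \emph{tower} if $I=\mathbb N$. We put $F_P=\mathrm{colim}_i\,\cA(p_i,-)$, and say that $P$ \emph{converges} to $a$ if $F_P\cong\cA(a,-)$, that is, if $P\cong a$ as pro-objects.
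\end{definition}

Convergence is preserved by all functors, and is unaffected by cofinal reindexing. The next lemma is a form of the stability criteria familiar from shape theory (cf.\ \cite{DR}).

\begin{lemma}\label{conv}
Let $P$ be an inverse system in a Cauchy-complete category $\cA$. Then $P$ converges if and only if there are indices $i\leq m$ such that

(a) for every $j\geq i$ there are $k\geq j$ and $t_j:p_i\to p_j$ with $\pi_{kj}=t_j\pi_{ki}$;

(b) for every $k\geq m$ there is $s_k:p_m\to p_k$ with $\pi_{mi}=\pi_{ki}s_k$.

\noindent If $\cA$ is a topos, these conditions may be replaced by

(a$'$) for every $j\geq i$ there is $k\geq j$ such that the kernel pair of $\pi_{ki}$ is contained in that of $\pi_{kj}$;

(b$'$) for every $k\geq m$, the arrows $\pi_{ki}$ and $\pi_{mi}$ have the same image;

\noindent and $P$ then converges to this image.
\end{lemma}

\begin{proof}
Write $\pi_i:P\to p_i$ for the projections of the pro-object $P$. An isomorphism $P\to a$ factors through some $\pi_i$, so there is $u:p_i\to P$ with $u\pi_i=1$. The components $u_j:p_i\to p_j$ of $u$ satisfy $u_j\pi_{ki}=\pi_{kj}$ for large $k$, which gives (a). If $u_i\pi_{mi}=\pi_{mi}$, then $s_k=u_k\pi_{mi}$ gives (b).

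Conversely, assume (a) and (b), and put $u_j=t_j\pi_{mi}$ for $j\geq i$. For large $k$ we have $u_j=\pi_{kj}s_k$ and $u_j\pi_{km}=\pi_{kj}$. By the first equation the $u_j$ define an arrow $u:p_m\to P$, and by the second $u\pi_m=1$. So $P$ is a retract of $p_m$, and converges since $\cA$ is Cauchy-complete.

In a topos, (a) and (b) clearly imply (a$'$) and (b$'$). Assume the latter, and let $q_k:p_k\to X$, for $k\geq m$, be the epimorphisms onto the common image. For $j\geq i$ there is a unique $x_j:X\to p_j$ such that $\pi_{kj}=x_jq_k$ for large $k$. The $x_j$ define an arrow $X\to P$ inverse to the arrow $P\to X$ given by the $q_k$.
\end{proof}

\begin{lemma}\label{count}
Let $L$ be a functor from a Cauchy-complete category $\cC$ to a topos. If $P$ is a non-convergent inverse system in $\cC$ such that $LP$ converges to $X$, then there is a tower with the same two properties.
\end{lemma}

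\begin{proof}
Equip the index poset $I$ with four ternary relations, recording the existence of the factorizations in (a) and (b) for $P$, and the inclusions and equalities in (a$'$) and (b$'$) for $LP$. The criteria of Lemma \ref{conv} are first-order statements about this structure. Let $I'$ be a countable elementary substructure containing indices $i\leq m$ which satisfy (a$'$) and (b$'$) for $LP$. Then $I'$ is directed, $P|_{I'}$ does not converge, and $LP|_{I'}$ converges to the image of $L\pi_{mi}$, which is $X$. Now take a cofinal increasing sequence in $I'$.
\end{proof}

An inverse system $P$ in $\cC$ determines a topology $J_P$: a sieve $R$ on $c$ is covering if, for every $i$ and every $g:p_i\to c$, we have $g\pi_{ji}\in R$ for some $j\geq i$. This is the largest topology for which the flat functor $F_P$ is continuous, and we call $P$ \emph{$J$-continuous} if $J\subseteq J_P$. By Diaconescu's theorem, the inverse images of the points of $\Sh(\cC,J)$ are, up to isomorphism, the functors
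\[
P^*(Y)=\mathrm{colim}_i\,Y(p_i)=\mathrm{colim}_i\,\mathrm{Hom}(l(p_i),Y)
\]
for $J$-continuous $P$, and $P^*l\cong F_P$. Hence $lP$ converges to $X$ if and only if $P^*\cong\mathrm{Hom}(X,-)$, and in that case $X$ is irreducible. When $J=J_P$ the functor $P^*$ inverts no proper subobject of any $l(c)$, so it is conservative.

\section{Site criteria}

\subsection{Sites which are not subcanonical}

The following lemma is a site-theoretic form of Lemma 4.2.7 \cite{Hu}.

\begin{lemma}\label{rigid}
Suppose that $\cC$ is Cauchy-complete and $\Sh(\cC,J)$ is a presheaf topos. Then $J$ is rigid if and only if every $J$-continuous inverse system $P$ such that $lP$ converges is itself convergent.
\end{lemma}

\begin{proof}
Let $J$ be rigid and let $lP$ converge to $X$, with $P$ $J$-continuous. Being irreducible, $X$ is a retract of $l(d)$ for some $J$-irreducible $d$. Sheafification does not change the value of a presheaf at $d$, so $F_P\cong\mathrm{Hom}(X,l-)$ is a retract of $\mathrm{Hom}(l(d),l-)\cong\cC(d,-)$, and $P$ converges.

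Conversely, assume the condition and let $X$ be irreducible. Then $\mathrm{Hom}(X,-)\cong P^*$ for some $J$-continuous $P$, and so $\mathrm{Hom}(X,l-)\cong\cC(d,-)$ for some $d$. This functor is $J$-continuous, so $d$ is $J$-irreducible. Moreover every arrow $X\to l(c)$ factors through $l(u)$ for some $u:d\to c$. Since the irreducible objects are separating, $c$ is covered by $J$-irreducible objects.
\end{proof}

\begin{theorem}\label{towers}
Let $(\cC,J)$ be a site with $\cC$ Cauchy-complete. Suppose that a tower in $\cC$ converges whenever its image under $l$ converges to an irreducible object. Then $\Sh(\cC,J)$ is a presheaf topos if and only if $J$ is rigid.
\end{theorem}

\begin{proof}
The `if' direction holds for any site. Suppose that $\Sh(\cC,J)$ is a presheaf topos and $J$ is not rigid. Lemma \ref{rigid} gives a non-convergent $P$ such that $lP$ converges to an irreducible object. By Lemma \ref{count} there is a tower with these properties, contrary to the hypothesis.
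\end{proof}

\begin{remark}\label{omega}
Theorem 3.11 \cite{OC} is a special case. Its hypotheses make $\cC$ Cauchy-complete and $l$ full and faithful, so that $l$ reflects conditions (a) and (b). Some hypothesis is needed: on the poset $c_0>c_1>\cdots$, the non-empty sieves form a topology with no irreducible objects whose topos of sheaves is $\Set$.
\end{remark}

\begin{theorem}\label{range}
For a Cauchy-complete category $\cC$, the following are equivalent:

(i) for every topology $J$ on $\cC$, $\Sh(\cC,J)$ is a presheaf topos if and only if $J$ is rigid;

(ii) an inverse system $P$ in $\cC$ converges whenever the inverse system of sets $(F_P(p_i))_i$ converges.
\end{theorem}

\begin{proof}
Assume (ii). If $P$ is $J$-continuous and $lP$ converges, then so does $P^*lP\cong(F_P(p_i))_i$, and hence so does $P$. Thus (i) follows from Lemma \ref{rigid}.

Assume (i), let $(F_P(p_i))_i$ converge, and take $J=J_P$. The functor $P^*$ is conservative and preserves kernel pairs and images, so it reflects (a$'$) and (b$'$). Hence $lP$ converges to some $X$. Then $\mathrm{Hom}(X,-)\cong P^*$, so $X$ is an irreducible separator and $\Sh(\cC,J)$ is a presheaf topos. By (i) $J$ is rigid, and $P$ converges by Lemma \ref{rigid}.
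\end{proof}

For example, (ii) holds for the opposite of the category of finite sets and injections. A non-convergent $P$ is then a directed system of finite sets $M_i$ with infinite union $M$, and the sets $F_P(p_i)$ of injections $M_i\to M$ violate (a$'$).

\subsection{Universally rigid categories}

We say that an arrow $h:e\to c$ \emph{passes through} an object $d$ if it can be written as a composite $e\to d\to c$.

\begin{definition}\label{rank}
(i) A \emph{rank} on $\cC$ is a function $\rho$ from the arrows of $\cC$ to the ordinals with the following property: for every $h:e\to c$ there is an arrow $g:e\to d$ such that $h$ passes through $d$, and
\[
\rho(hk)<\rho(h)\quad\text{whenever $gk$ is not split epic.}
\]

(ii) A tower $(c_n)$ \emph{settles} if there are $n$ and $g:c_n\to d$ such that $\pi_{n0}$ passes through $d$ and $g\pi_{mn}$ is split epic for all $m\geq n$.
\end{definition}

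Taking $k=1$ shows that $g$ is split epic in (i). It is essential that $h$ is only required to pass through the object $d$; it need not factor through the arrow $g$.

\begin{lemma}\label{test}
Let $\cC$ be universally rigid. Then

(i) every tower in $\cC$ settles;

(ii) for every proper sieve $S$ on an object $c$, there are arrows $f:d\to c$ and $h:e\to c$ outside $S$, and an arrow $g:e\to d$, such that $gk$ is split epic whenever $hk\notin S$.
\end{lemma}

\begin{proof}
(i) Let $P=(c_n)$ be a tower. As $c_0$ is $J_P$-covered by $J_P$-irreducible objects, some $\pi_{n0}$ passes through such an object $d$. As $N_d$ is not covering, there is $g:c_{n'}\to d$ with $g\pi_{mn'}$ split epic for all $m\geq n'$. Now replace $n$ and $n'$ by their maximum, precomposing $g$ accordingly.

(ii) We use the largest topology for which $S$ is closed. Call a sieve $R$ on $d$ covering if, for all $g:e\to d$ and $h:e\to c$,
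\[
g^*R\subseteq h^*S\quad\text{implies}\quad h\in S.
\]
The maximality and stability axioms are immediate. For transitivity, let $R$ be covering, let $u^*R'$ be covering for all $u\in R$, and suppose that $g^*R'\subseteq h^*S$. For $k\in g^*R$, the covering sieve $(gk)^*R'$ is contained in $(hk)^*S$, so $hk\in S$. Thus $g^*R\subseteq h^*S$, and $h\in S$.

Taking $g=h=1_c$, we see that $S$ contains no covering sieve. By rigidity there is therefore an arrow $f:d\to c$ outside $S$ with $d$ irreducible for this topology. As $N_d$ is not covering, there are $g$ and $h\notin S$ with $g^*N_d\subseteq h^*S$, as required.
\end{proof}

\begin{theorem}\label{main}
For any small category $\cC$, the following are equivalent:

(i) every Grothendieck topology on $\cC$ is rigid;

(ii) for every proper sieve $S$ on an object $c$, there are $h:e\to c$ outside $S$ and $g:e\to d$ such that $h$ passes through $d$, and $gk$ is split epic whenever $hk\notin S$;

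(iii) $\cC$ has a rank.

\noindent These conditions imply

(iv) every tower in $\cC$ settles,

\noindent and they are equivalent to (iv) if each object has at most countably many idempotent endomorphisms.
\end{theorem}

\begin{proof}
(iii) $\Rightarrow$ (ii). Take $h$ of least rank among the arrows into $c$ outside $S$, and $g$ as in Definition \ref{rank}(i).

(ii) $\Rightarrow$ (i). Let $J$ be a topology, and let $S$ be the $J$-closure of the sieve on $c$ generated by the arrows from $J$-irreducible objects. We must show that $S$ is maximal. If it is not, take $h$ and $g$ as in (ii). Since $h\notin S$ passes through $d$, the object $d$ is not $J$-irreducible, so $N_d$ is covering. Then $h^*S$ contains the covering sieve $g^*N_d$. As $S$ is closed, $h\in S$, a contradiction.

(i) $\Rightarrow$ (iii). Define sets of arrows $I_\alpha$ by transfinite recursion: $h:e\to c$ lies in $I_\alpha$ if there is $g:e\to d$ such that $h$ passes through $d$ and $hk\in\bigcup_{\beta<\alpha}I_\beta$ for all $k\in g^*N_d$. Their union $I$ has two properties.

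(1) If $h\in I$ then $hk\in I$ for every $k$. Indeed, if $g$ witnesses $h\in I_\alpha$ then $gk$ witnesses $hk\in I_\alpha$.

(2) If $h$ passes through $d$, and $g:e\to d$ is such that $hk\in I$ for all $k\in g^*N_d$, then $h\in I$. This holds because $g^*N_d$ is a set.

If $I$ contains every arrow, then $\rho(h)=\min\{\alpha\mid h\in I_\alpha\}$ is a rank. Suppose that it does not. By (1), some identity $1_{c_0}$ lies outside $I$. We shall construct a tower $(c_n)$ such that, for every $n$,
\[
\pi_{n0}\notin I\quad\text{and}\quad\pi_{n0}\text{ passes through no retract of }c_{n+1}.
\]
Such a tower cannot settle, since the split epimorphism $g\pi_{n+1,n}$ in Definition \ref{rank}(ii) would make $d$ a retract of $c_{n+1}$. This will contradict Lemma \ref{test}(i).

Given $\pi=\pi_{n0}\notin I$, the set $S=\{k\mid\pi k\in I\}$ is a proper sieve on $c_n$, by (1). Take $f:d\to c_n$, $h:e\to c_n$ and $g:e\to d$ as in Lemma \ref{test}(ii), and put $c_{n+1}=d$ and $\pi_{n+1,n}=f$. Then $\pi f\notin I$, since $f\notin S$.

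Suppose that $\pi$ passes through $d'$, where $r:d\to d'$ is split epic. Then $\pi h$ also passes through $d'$. If $rgk$ is not split epic then neither is $gk$, so $hk\in S$, that is, $\pi hk\in I$. Applying (2) to $\pi h$ and $rg$, we obtain $\pi h\in I$. This contradicts $h\notin S$, so the tower has the required properties.

(i) $\Rightarrow$ (iv) is Lemma \ref{test}(i).

(iv) $\Rightarrow$ (ii), under the countability assumption. A split epimorphism $g$ with section $s$ is determined, up to an isomorphism of its codomain, by the idempotent $sg$. So for each object $e$ we can fix a countable set $G(e)$ representing all the split epimorphisms with domain $e$.

Suppose that (ii) fails for $S$. We build a tower with $c_0=c$ and $\pi_{n0}\notin S$ for all $n$, using a diagonal enumeration to treat each pair $(m,g)$ with $g\in G(c_m)$ at some stage $n\geq m$. If at that stage $\pi_{n0}$ passes through the codomain of $g$, the failure of (ii) gives $k$ such that $\pi_{n0}k\notin S$ and $g\pi_{nm}k$ is not split epic; we put $\pi_{n+1,n}=k$. Otherwise we put $\pi_{n+1,n}=1$. No pair $(m,g)$ can witness that this tower settles.
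\end{proof}

\begin{remark}
By \cite{Ma}, all the slices of $\cC$ are universally rigid if and only if the principal sieves on each object satisfy the descending chain condition, and each has a generator $f$ such that $fk$ generates a smaller sieve unless $k$ is split epic. In that case a rank is obtained by sending $h$ to the height of the sieve which it generates, and choosing $g$ with $h=fg$. This is the situation in which $h$ does factor through the arrow $g$.
\end{remark}

\begin{corollary}\label{cauchy}
A universally rigid category is Cauchy-complete, and all its split epic endomorphisms are invertible.
\end{corollary}

\begin{proof}
Let $p:c\to c$ be idempotent. The arrows $h$ into $c$ for which $p$ cannot be written as $ahb$ form a proper sieve $S$. Take $h:e\to c$ and $g:e\to d$ as in Theorem \ref{main}(ii), and write $p=ahb$. Since $h$ passes through $d$, we have $p=uv$ with $v:c\to d$ and $u:d\to c$. Replacing $v$ by $vp$, we may assume that $vp=v$. We claim that $vu=1_d$ for any such factorization.

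Since $a(hbp)=p$, we have $hbp\notin S$, so $t=gbp$ has a section $s$. Put $k=bpsv$. Using $tp=t$, we get
\[
(uta)(hk)=utpsv=uv=p.
\]
Hence $hk\notin S$, and so $gk=tsv=v$ is split epic. As $vuv=vp=v$, the claim follows. Thus $p$ splits.

For $p=1_c$ the claim shows that $d\cong c$ and that every split epimorphism $u:d\to c$ is invertible, which gives the second assertion.
\end{proof}

\begin{remark}
The countability assumption for (iv) cannot be dropped. Let $M$ be the monoid of maps $\omega_1\to\omega_1$ which restrict to a bijection between co-countable subsets. An injective member of $M$ has a retraction in $M$. Given $f_0,f_1,\ldots$ in $M$, all the composites $f_m\cdots f_0$ are injective on a single co-countable set. A bijection $g$ from $\omega_1$ onto that set shows that the corresponding tower in $M\op$ settles. But $M$ contains non-invertible injections, so $M\op$ is not universally rigid, by Corollary \ref{cauchy}.
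\end{remark}

\subsection{Slices}

Marqu\`es expected universal rigidity not to pass to slices. In fact it places no restriction on the posets which occur in them.

\begin{theorem}\label{slices}
For every poset $Q$ there are a universally rigid category $\cC$ and an object $c$ such that $Q$ is isomorphic to a full subcategory of $\cC/c$. Consequently every localic topos is a subtopos of a slice of a topos all of whose subtoposes are presheaf toposes.
\end{theorem}

\begin{proof}
We construct $\cK=\cC\op$. Let $B$ be $Q\op$ with a least element $0$ adjoined, and fix a well-ordering $\prec$ of the set $B$. Write $r\lhd q$ if $r<q$ and $r$ is the $\prec$-least element of the interval $[r,q]$. Then $r\lhd q$ implies $r\prec q$, and
\begin{equation}\label{convex}
r\lhd q\ \text{ and }\ r<q'\leq q\quad\text{imply}\quad r\lhd q'.\tag{$*$}
\end{equation}

For $p\in B$ let $A_p$ be the set of words $(q_0,\ldots,q_n)$ with $n\geq0$, $q_0=p$ and $q_{i+1}\lhd q_i$. Write $\lambda(s)$ for the last letter of a word $s$. Given $s\in A_p$ and $t\in A_q$ with $\lambda(s)\leq\lambda(t)$, let $\phi_{s,t}$ be the partial function from $A_p$ to $A_q$ sending $sw$ to $tw$, for every (possibly empty) word $w$ such that $sw\in A_p$ and $tw\in A_q$.

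The objects of $\cK$ are the $A_p$ and $\emptyset$. Its arrows are the $\phi_{s,t}$ and all the empty partial functions. They are closed under composition: for $s\in A_p$, $t,s'\in A_q$ and $t'\in A_r$,
\[
\phi_{s',t'}\circ\phi_{s,t}=
\begin{cases}
\phi_{s,t'}&\text{if }t=s',\\
\phi_{s,t'v}&\text{if $t=s'v$ with $v$ non-empty and $t'v\in A_r$},\\
\phi_{sv,t'}&\text{if $s'=tv$ with $v$ non-empty and $sv\in A_p$},\\
\text{empty}&\text{otherwise.}
\end{cases}
\]
In the first case, (\ref{convex}) ensures that $tw\in A_q$ whenever $sw\in A_p$ and $t'w\in A_r$. The next two hold because the possible continuations of a word depend only on its last letter. The identity of $A_p$ is $\phi_{(p),(p)}$. If $\lambda(t)=r$ then $\phi_{(r),t}$ is split monic, with retraction $\phi_{t,(r)}$.

Let us verify the dual of Theorem \ref{main}(ii). Let $U$ be a non-empty set of arrows out of an object $A$, such that $kh\in U$ implies $h\in U$. We need $h:A\to E$ in $U$ and $g:D\to E$ such that $h$ passes through $D$, and $kg$ is split monic whenever $kh\in U$.

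If $U$ contains an empty function, then it contains $h:A\to\emptyset$. We can take $g=1_\emptyset$, since every arrow out of $\emptyset$ is split monic.

Otherwise, among the words $s$ such that some $\phi_{s,t}$ lies in $U$, fix one with $\lambda(s)$ $\prec$-least. No proper extension of $s$ is among these words. For $q\geq\lambda(s)$ put $h_q=\phi_{s,(q)}$, and let $V=\{q\geq\lambda(s)\mid h_q\in U\}$. Since $\phi_{s,t}=\phi_{(q),t}h_q$ for $\lambda(s)\leq q\leq\lambda(t)$,
\[
\phi_{s,t}\in U\quad\text{implies}\quad[\lambda(s),\lambda(t)]\subseteq V.
\]
In particular $V$ is non-empty. By the composition rule and the choice of $s$, if $kh_q\in U$ then $k=\phi_{(q),t}$ for some $t$ with $\lambda(t)\geq q$ and $[\lambda(s),\lambda(t)]\subseteq V$.

Let $r$ be the $\prec$-least element of $V$. If $r$ is $\leq$-maximal in $V$, take $h=h_r$ and $g=1$. Any $k$ with $kh\in U$ is then $\phi_{(r),t}$ with $\lambda(t)=r$, and is split monic.

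If not, choose $q>r$ in $V$. Then $[r,q]\subseteq V$, so $r\lhd q$. Take $h=h_q$, which passes through $A_r$, and $g=\phi_{(r),(q,r)}:A_r\to A_q$. If $kh\in U$ then $k=\phi_{(q),t}$ with $r<\lambda(t)$ and $[r,\lambda(t)]\subseteq V$. Hence $r\lhd\lambda(t)$, and $kg=\phi_{(r),tr}$ is split monic. This proves that $\cC$ is universally rigid.

Now consider the objects $\phi_{(0),(p)}:A_0\to A_p$ of $A_0/\cK$. An arrow from the one indexed by $p$ to the one indexed by $q$ must send $(p)$ to $(q)$, so it must be $\phi_{(p),(q)}$. This arrow exists exactly when $p\leq q$, and it then commutes with the arrows from $A_0$. So these objects span a copy of $B$, and $Q$ embeds fully in $\cC/c$ for $c=A_0$.

Finally, every localic topos is a subtopos of some $[Q\op,\Set]$. The full embedding makes the latter a subtopos of $[(\cC/c)\op,\Set]$, which is a slice of $[\cC\op,\Set]$.
\end{proof}

\section{Theories whose quotients are all of presheaf type}

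Let $\bT$ be a geometric theory. A formula-in-context is \emph{$\bT$-irreducible} if it is an irreducible object of the geometric syntactic site of $\bT$. We write $\cC_\bT^{\mathrm{irr}}$ for the full subcategory on these formulae; its arrows are the classes of $\bT$-provably functional formulae between them. We shall use the following results.

The theory $\bT$ is of presheaf type if and only if every formula is covered by $\bT$-irreducible ones, and $\cC_\bT^{\mathrm{irr}}$ is then dual to the category of finitely presentable $\bT$-models (Corollary 3.13 and Theorem 4.3 \cite{OC}). In this case the quotients $\bT'$ of $\bT$ correspond bijectively to the topologies on $\cC_\bT^{\mathrm{irr}}$ (Theorem 3.6 \cite{OCl}). The topology of $\bT'$ is rigid if and only if $\bT'$ is of presheaf type and its finitely presentable models are finitely presentable as $\bT$-models (Lemma 4.2.7 \cite{Hu}).

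\begin{theorem}\label{logic}
For a geometric theory $\bT$, the following are equivalent:

(i) every quotient of $\bT$, including $\bT$ itself, is of presheaf type, and its finitely presentable models are finitely presentable as $\bT$-models;

(ii) every geometric formula is covered by $\bT$-irreducible formulae, and $\cC_\bT^{\mathrm{irr}}$ has a rank.

\noindent Over a countable signature they are also equivalent to:

(iii) $\bT$ is of presheaf type and, for every sequence $M_0\to M_1\to\cdots$ of finitely presentable models, some $M_0\to M_n$ passes through a finitely presentable model $N$ which has a homomorphism to $M_n$ such that all the composites $N\to M_n\to M_m$ are split monic.
\end{theorem}

\begin{proof}
By the results just quoted, (i) says that $\bT$ is of presheaf type and $\cC_\bT^{\mathrm{irr}}$ is universally rigid. So everything follows from Theorem \ref{main}, once we know that $\cC_\bT^{\mathrm{irr}}$ has countable hom-sets when the signature is countable. The graph of an arrow of $\cC_\bT^{\mathrm{irr}}$ is isomorphic to its domain, and is therefore irreducible. Like any geometric formula, it is equivalent to a disjunction of regular formulae (Lemma D1.3.8 \cite{El}). It is thus $\bT$-provably equivalent to a single regular formula, and there are only countably many of these.
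\end{proof}

For propositional theories we can also remove the requirement on finitely presentable models. A propositional theory of presheaf type is classified by $[Q\op,\Set]$ for a poset $Q$. By a \emph{comb} in $Q$ we mean a chain $c_0>c_1>\cdots$ together with elements $z_n\leq c_n$, such that $z_n$ is incomparable with $c_m$ for all $m>n$.

\begin{theorem}\label{prop}
Let $Q$ be a poset. Then every subtopos of $[Q\op,\Set]$ is a presheaf topos if and only if $Q$ contains neither a comb nor a chain isomorphic to the rationals.
\end{theorem}

\begin{proof}
Give a set $Y$ of filters of $Q$ the topology with basic open sets $\{y\in Y\mid c\in y\}$, for $c\in Q$. The toposes $\Sh(Y)$ are precisely the subtoposes of $[Q\op,\Set]$ with enough points (Section 3 of \cite{He}).

Call $x\in Y$ \emph{$Y$-finite} if there is $c\in x$ such that every member of $Y$ containing $c$ includes $x$. Principal filters in $Y$ are $Y$-finite. An irreducible object of $\Sh(Y)$ is a retract of an open set, hence an open set. An open set is irreducible exactly when it is the smallest neighbourhood of one of its points. So $\Sh(Y)$ is a presheaf topos if and only if
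\begin{equation}\label{base}
\text{whenever $c\in y\in Y$, there is a $Y$-finite $x$ with $c\in x\subseteq y$.}\tag{$\dagger$}
\end{equation}

Given a comb, let $Y$ consist of the filter $y$ generated by the $c_n$ and the principal filters ${\uparrow}z_n$. No $z_n$ lies in $y$, so $y$ includes no other member of $Y$. Also $y$ is not $Y$-finite, because ${\uparrow}z_n$ contains $c_n$ but not $c_{n+1}$. So (\ref{base}) fails.

Given a strictly increasing chain $(c_r)_{r\in\mathbb Q}$, let $Y$ consist of the filters $y_r$ generated by $\{c_s\mid s>r\}$, for $r\in\mathbb Q$. If $r<r'<s$ then $y_{r'}$ contains $c_s$ but does not include $y_r$. So no $y_r$ is $Y$-finite, and (\ref{base}) fails again.

Conversely, suppose that $Q$ contains neither configuration. We first show that every topology $J$ on $Q$ has enough points. Let $S$ be a proper $J$-closed sieve on $c$, and put $U={\downarrow}c\setminus S$. There is $e\in U$ such that $U\cap{\downarrow}e$ is downward directed. Otherwise, below any $c_n\in U$ we could choose $z_n,c_{n+1}\in U$ with no common lower bound in $U$, and this would produce a comb. The filter generated by $U\cap{\downarrow}e$ contains $c$ and misses $S$. It is $J$-continuous since, $S$ being closed, every covering sieve on an element of $U$ meets $U$. Thus every subtopos has the form $\Sh(Y)$, and it remains to prove (\ref{base}).

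Every filter $x$ contains an element $a_x$ such that each $b\leq a_x$ either belongs to $x$ or is a lower bound of $x$. Otherwise, given $c_n\in x$, we could choose $z_n\leq c_n$ with neither property, and then $c_{n+1}\leq c_n$ in $x$ with $z_n\not\leq c_{n+1}$; this again produces a comb. It follows that any filter containing $a_x$ is comparable with $x$ under inclusion.

Suppose that (\ref{base}) fails for $c\in y$. Then no member of $Z=\{x\in Y\mid c\in x\subseteq y\}$ is $Y$-finite, and in particular none is principal. Call a \emph{segment} any set $x\cap{\downarrow}b$ with $x\in Z$, $b\in x$ and $b\leq c$; for instance $y\cap{\downarrow}c$ is one.

Consider a segment $x\cap{\downarrow}b$. As $x$ is not $Y$-finite, some $x'\in Y$ contains $b$ and $a_x$ but does not include $x$. Then $x'\subsetneq x$, and $x'\in Z$. Choose $b'\in x\setminus x'$ below both $b$ and $a_{x'}$; it is a strict lower bound of $x'$. As $x$ is not principal, we can choose $b''<b'$ in $x$. So our segment contains the element $b'$, the segment $x'\cap{\downarrow}b$ lying strictly above it, and the segment $x\cap{\downarrow}b''$ lying strictly below it. Iterating this subdivision embeds the dyadic rationals of $(0,1)$ in $Q$, a contradiction.
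\end{proof}

\begin{remark}
If $\cC$ is Cauchy-complete and satisfies Theorem \ref{range}(ii), then Theorem \ref{main} shows that all the subtoposes of $[\cC\op,\Set]$ are presheaf toposes if and only if $\cC$ has a rank. For a general $\cC$ a rank is sufficient but not necessary: the poset of Remark \ref{omega} has none, although it satisfies the condition of Theorem \ref{prop}. We do not know a criterion for arbitrary categories which covers both cases.
\end{remark}

\begin{thebibliography}{99}

\bibitem{OC} O. Caramello, \emph{One topos, many sites}, arXiv:0907.2361 (2009). Published as \emph{Syntactic characterizations of properties of classifying toposes}, Theory Appl. Categ. 26 (2012), 176--193. We use the numbering of the 2009 preprint.

\bibitem{OCl} O. Caramello, \emph{Lattices of theories}, arXiv:0905.0299 (2009).

\bibitem{OCs} O. Caramello, \emph{Site characterizations for geometric invariants of toposes}, arXiv:1112.2542 (2011).

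\bibitem{OCe} O. Caramello, \emph{Extensions of flat functors and theories of presheaf type}, arXiv:1404.4610 (2014).

\bibitem{DLL} Z. Di, L. Li and L. Liang, \emph{A torsion theoretic interpretation for sheaves of modules and Grothendieck topologies on directed categories}, arXiv:2506.08685 (2025).

\bibitem{DR} J. Dydak and F. R. Ruiz del Portal, \emph{Isomorphisms in pro-categories}, J. Pure Appl. Algebra 190 (2004).

\bibitem{He} J. Hemelaer, \emph{Grothendieck topologies on posets}, arXiv:1811.10039 (2018).

\bibitem{Hu} M. Hutzler, \emph{Syntactic presentations for glued toposes and for crystalline toposes}, arXiv:2206.11244 (2022).

\bibitem{El} P. T. Johnstone, \emph{Sketches of an Elephant: a topos theory compendium}, vols. 1 and 2, Oxford University Press, 2002.

\bibitem{Li} B. Lindenhovius, \emph{Grothendieck topologies on a poset}, arXiv:1405.4408 (2014).

\bibitem{Ma} J. Marqu\`es, \emph{A criterion for categories on which every Grothendieck topology is rigid}, arXiv:2407.18417 (2024; published 2025). The question on Cauchy-completeness appears in the note added to the arXiv text after publication. One version of the paper uses `universally rigid' for the property required of all slices.

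\end{thebibliography}

\end{document}
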